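\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\topt}{\widetilde{\operatorname{OPT}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\acc}{\alpha_{\mathrm{cc}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\mathbf{g}}

\title{Optimal Approximation of Max-Cut\\ under Any Number of Cardinality Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

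\begin{document}
\maketitle

\begin{abstract}
In Constrained Max-Cut, the vertices of a weighted graph are divided into $c$ parts, and one side of the cut must contain a prescribed number of vertices from each part. Makarychev, Pittu, and Vakilian (2025) obtained a $(0.858-\eps)$-approximation for constant $c$. For general $c$ the best known ratio was $1/2$, through their algorithm for matroid constraints.

We obtain the ratio $0.858-\eps$ in time $2^{O(c/\eps^{12})}+\poly(n)$, which is polynomial for $c=O(\log n)$. For unrestricted $c$, we give a polynomial-time $(\alpha^*-\eps)$-approximation, where $\alpha^*$ is a constant such that the ratio $\alpha^*+\eps$ is Unique Games hard. We prove that $\alpha^*\ge 4/7$. A recent hardness result for Max-3-Cut implies, under standard assumptions, that $\alpha^*<0.8361$, so the ratio $0.858$ cannot be kept for all $c$.

Finally, we prove that for general matroid constraints the ratio $1/2$ is optimal under the Unique Games Conjecture.
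\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a graph on $n$ vertices with nonnegative edge weights $w$. For $S\subseteq V$, write $\delta(S)$ for the weight of the edges between $S$ and $V\setminus S$. Max-Cut asks to maximize $\delta(S)$. The algorithm of Goemans and Williamson~\cite{GW95} achieves the ratio $0.878$, and no better ratio is possible under the Unique Games Conjecture (UGC)~\cite{Kho02,KKMO07}. This paper is about the following constrained version.

\begin{defn}[Constrained Max-Cut]
An instance consists of a weighted graph, a partition $V=V_1\uplus\dots\uplus V_c$ with $n_i=|V_i|$, and integer budgets $0\le k_i\le n_i$. A set $S$ is \emph{feasible} if $|S\cap V_i|=k_i$ for every $i$. The task is to find a feasible set maximizing $\delta(S)$.
\end{defn}

The case $c=1$ has a long history. For Max-Bisection, where $k_1=n/2$, a line of work starting with~\cite{FJ97} reached the ratio $0.8776$~\cite{ABG16}; see also~\cite{BHPZ25}. For a general budget, Ageev and Sviridenko~\cite{AS04} obtained $1/2$, and Feige and Langberg~\cite{FL01} obtained slightly more. Raghavendra and Tan~\cite{RT12} achieved $\acc-\eps$, where $\acc\approx0.858$, when both sides of the cut have linear size. Austrin and Stankovi\'c~\cite{AS19} proved a numerically matching Unique Games hardness result.

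The closest work to ours is by Makarychev, Pittu, and Vakilian~\cite{MPV25}. Assuming that $k_i\le n_i/2$ for all $i$, they achieve $\acc-\eps$ in time $O\big(\min\{k/\eps,n\}^{\poly(c/\eps)}+\poly(n)\big)$, where $k=\sum_i k_i$. This is polynomial for constant $c$. To handle larger $c$, they consider a more general problem.

\begin{defn}[Matroid Max-Cut]
Given a weighted graph and a matroid on its vertex set, find a base $S$ maximizing $\delta(S)$.
\end{defn}

They give a $1/2$-approximation for Matroid Max-Cut. To our knowledge this was also the best ratio known for Constrained Max-Cut with general $c$, and the best achievable ratio was open for both problems.

\subsection{Our Results and Techniques}
Our algorithms are randomized, and their guarantees hold in expectation. None of them assumes $k_i\le n_i/2$. We first strengthen the main theorem of~\cite{MPV25} by separating the dependence on $c$ from the dependence on the size of the instance.

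\begin{theorem}\label{thm:log}
For every $\eps>0$, Constrained Max-Cut has an $(\acc-\eps)$-approximation algorithm with running time $2^{O(c/\eps^{12})}+\poly(n)$. For fixed $\eps$, this is polynomial whenever $c=O(\log n)$.
\end{theorem}

Our main result is an algorithm with the optimal ratio when $c$ is unrestricted.

\begin{theorem}\label{thm:main}
There is a constant $\alpha^*$, defined in~\eqref{eq:alpha}, such that the following hold for every $\eps>0$.
\begin{enumerate}
\item Constrained Max-Cut, with any number of constraints, has a polynomial-time $(\alpha^*-\eps)$-approximation algorithm.
\item Under the UGC, achieving the ratio $\alpha^*+\eps$ is NP-hard, even when all parts have constant size.
\end{enumerate}
\end{theorem}

The constant $\alpha^*$ is defined through integrality ratios. We do not determine its numerical value, but we bound it from both sides.

\begin{theorem}\label{thm:bounds}
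We have $\alpha^*\ge4/7$, and a direct SDP rounding achieves the ratio $4/7$ for every $c$. Under the UGC and $\mathrm{NP}\not\subseteq\mathrm{BPP}$, we have $\alpha^*<0.8361$.
\end{theorem}

The upper bound comes from a short reduction together with the hardness of Max-3-Cut proved in a recent preprint of Heilman~\cite{Hei26}. We use that preprint nowhere else. Since $0.8361<\acc$, the ratio of Theorem~\ref{thm:log} cannot be extended to all $c$. In fact, the drop from $\acc$ to $\alpha^*$ already occurs at polylogarithmic $c$ (Corollary~\ref{cor:polylog}).

For general matroids, the algorithm of~\cite{MPV25} turns out to be optimal.

\begin{theorem}\label{thm:matroid}
Assume the UGC. For every $\eps>0$, given an instance of Matroid Max-Cut with total edge weight at most $1$, it is NP-hard to distinguish $\opt\ge1-\eps$ from $\opt\le 1/2+\eps$. This holds even for explicitly given transversal matroids.
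\end{theorem}

A proof of the UGC has recently been announced~\cite{Ope26}. We keep the conjecture as an explicit hypothesis wherever it is used.

\paragraph{Our Techniques.}
We start from the kernel of~\cite{MPV25}, which keeps only the vertices of highest degree in each part; Manurangsi~\cite{Man19} used a similar kernel for Max $k$-Vertex Cover. The analysis in~\cite{MPV25} exchanges one vertex at a time and loses a fraction $O(c\eps)$ of the optimum. We perform all exchanges at once, at random, and lose only $4\eps$.

For Theorem~\ref{thm:log}, we keep the rounding of~\cite{RT12} but replace conditioning in the Lasserre hierarchy~\cite{BRS11,RT12,MPV25} by a three-way branching over one small SDP. An energy increment, in the spirit of the weak regularity lemma~\cite{FK99}, bounds the depth of the branching by $O_\eps(c)$. Barak, Raghavendra, and Steurer~\cite{BRS11} and Guruswami and Sinop~\cite{GS12} earlier developed other ways to run $r$ rounds of conditioning in time $2^{O(r)}\poly(n)$.

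The idea behind Theorem~\ref{thm:main} is to \emph{add} constraints. After kernelization, we split each part at random into blocks of constant size and give each block its proportional budget. This barely changes the optimum. It also turns the problem into an ordinary constraint satisfaction problem (CSP), to which the theory of Raghavendra~\cite{Rag08} and Raghavendra and Steurer~\cite{RS09} applies.

For the bound $4/7$, we perturb the SDP biases using outward rotation~\cite{Zwi99,FL06}, and then restore each budget at the cheapest vertices. As in~\cite{FJ97}, a pairwise inequality controls both the cut and the imbalance. Theorem~\ref{thm:matroid} follows the reduction template of~\cite{KKMO07}. Its new ingredient is a matroid on the hypercube in which dictators are bases, while bases of low influence have almost no noise stability.

\subsection{Preliminaries}
Throughout, $1/\eps$ is an even integer and $\eps\le1/8$. Let $d_v$ be the weighted degree of $v$. We identify $S$ with the vector $x\in\{\pm1\}^V$ that equals $1$ exactly on $S$. Feasibility then reads $\sum_{v\in V_i}x_v=t_i$, where $t_i=2k_i-n_i$. To \emph{flip} a vertex is to move it to the other side. To \emph{repair} $S$ in $V_i$ is to flip $\big||S\cap V_i|-k_i\big|$ uniformly random vertices from the side of $V_i$ that has too many.

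\paragraph{Pipage Rounding.}
Extend the objective to $z\in[-1,1]^V$ by $\delta(z)=\sum_{uv\in E}w_{uv}(1-z_uz_v)/2$.

\begin{lemma}[\cite{AS04}]\label{lem:pipage}
If $z\in[-1,1]^V$ satisfies $\sum_{v\in V_i}z_v=t_i$ for all $i$, then a feasible $x$ with $\delta(x)\ge\delta(z)$ can be found in polynomial time.
\end{lemma}
\begin{proof}
A part with a coordinate in $(-1,1)$ has two such coordinates $u,v$, because $t_i\equiv n_i \pmod 2$. The function $\delta$ is convex along the line that raises $z_u$ and lowers $z_v$ equally. Move to the better endpoint of this line in the cube, and repeat.
\end{proof}

\paragraph{SDP Relaxation.}
We use unit vectors $\bx_0$ and $\bx_v$, $v\in V$, with Gram matrix $X$ and biases $b_v=X_{0v}$:
\begin{align}
\max\quad&\textstyle\sum_{uv\in E}w_{uv}(1-X_{uv})/2 \label{eq:sdp}\\
\text{s.t.}\quad&\textstyle\sum_{v\in V_i}\bx_v=t_i\,\bx_0&&\text{for all } i,\label{eq:sum}\\
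&|b_u+b_v|\le1+X_{uv},\quad|b_u-b_v|\le1-X_{uv}&&\text{if $uv\in E$ or $u,v$ share a part.}\label{eq:tri}
\end{align}
As is customary, we treat SDPs as solved exactly. Define
\[
\by_v=\bx_v-b_v\bx_0,\qquad \sigma_v=\|\by_v\|=\sqrt{1-b_v^2},\qquad C_{uv}=\langle\by_u,\by_v\rangle=X_{uv}-b_ub_v .
\]
By~\eqref{eq:sum}, $\sum_{v\in V_i}b_v=t_i$ and $\sum_{v\in V_i}\by_v=0$. Let $\bg$ be a standard Gaussian vector. For vertices with $\sigma_v>0$, put $g_v=\langle\by_v,\bg\rangle/\sigma_v$. These are standard Gaussians with correlations $\rho_{uv}=C_{uv}/(\sigma_u\sigma_v)$. We write $\Phi$ for their distribution function.

\paragraph{Threshold Rounding.}
The rounding of~\cite{RT12} sets $\hat x_v=1$ if $\Phi(g_v)\le(1+b_v)/2$, and $\hat x_v=-1$ otherwise. If $\sigma_v=0$, it sets $\hat x_v=b_v$. Thus $\EE\hat x_v=b_v$. The constant $\acc$ is the largest number such that
\begin{equation}\label{eq:rt}
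\Pr[\hat x_u\ne\hat x_v]\ge\acc\,(1-X_{uv})/2\qquad\text{whenever~\eqref{eq:tri} holds.}
\end{equation}
The value $\acc\approx0.858$ comes from a computer-assisted analysis~\cite{RT12,ABG16}.

\paragraph{Constraint Satisfaction.}
A CSP $\Lambda$ is a finite family of predicates over a finite alphabet $\Sigma$; ours have arity at most two. An instance is a weighted collection of these predicates applied to variables. Its \emph{basic SDP} has a unit vector $\bx_0$, a vector $\mathbf u_{i,a}$ for each variable $i$ and value $a\in\Sigma$, and a local distribution for each constraint. For variables $i,j$ of a constraint (possibly $i=j$), the inner product $\langle\mathbf u_{i,a},\mathbf u_{j,a'}\rangle$ must equal the local probability that $i$ takes value $a$ and $j$ takes value $a'$. Likewise, $\langle\mathbf u_{i,a},\bx_0\rangle$ must equal the local probability that $i$ takes value $a$. The objective is the weighted sum of the local probabilities of satisfaction. Let $\alpha(\Lambda)$ be the infimum, over all instances, of the optimum divided by the basic SDP value.

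\begin{theorem}[\cite{Rag08,RS09}]\label{thm:rag}
For every CSP $\Lambda$ and every $\eps>0$, there is a polynomial-time $(\alpha(\Lambda)-\eps)$-approximation algorithm. Under the UGC, achieving the ratio $\alpha(\Lambda)+\eps$ is NP-hard.
\end{theorem}

These results are often stated with additive errors. The multiplicative form follows because, once unsatisfiable constraints are deleted, the optimum is at least a $|\Sigma|^{-2}$ fraction of the total weight.

\section{An Approximate Kernel for Any Number of Constraints}\label{sec:kernel}
Call a part \emph{dense} if $\eps n_i\le k_i\le(1-\eps)n_i$, and \emph{sparse} otherwise. Let $\kappa_i=\min\{k_i,n_i-k_i\}$. In a sparse part, the \emph{minority side} is the side of the cut that must receive $\kappa_i$ vertices.

\paragraph{Kernel Procedure.}\mbox{}\\
\textbf{Input:} An instance of Constrained Max-Cut and a parameter $\eps$.\\
\textbf{Output:} An instance with at most $c$ dense parts and two further singleton parts.
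\begin{enumerate}
\item In each sparse part $V_i$, let $H_i$ be the $\kappa_i/\eps$ vertices of highest degree. Freeze $V_i\setminus H_i$ on the majority side. Replace $V_i$ by $H_i$ (if nonempty), still requiring $\kappa_i$ vertices on the minority side.
\item Delete the edges whose endpoints are both frozen. Merge the vertices frozen inside $S$ into a singleton part with budget $1$, and those frozen outside $S$ into a singleton part with budget $0$.
\end{enumerate}

Let $\topt$ be the optimum of the kernel, and let $w_0$ be the weight of the deleted edges that join opposite sides. A kernel solution of value $y$ gives a feasible solution of the original instance of value $y+w_0$.

\begin{theorem}\label{thm:kernel}
We have $\topt+w_0\ge(1-4\eps)\opt$. Hence an $\alpha$-approximation for the kernel gives a $(1-4\eps)\alpha$-approximation for the original instance. Moreover, $\topt$ is at least $\eps$ times the total edge weight of the kernel.
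\end{theorem}
\begin{proof}
Fix an optimal solution. In a sparse part $V_i$, let $J_i$ be the set of minority vertices outside $H_i$, and let $F_i$ be the set of majority vertices inside $H_i$. Then $|J_i|\le\kappa_i$ and $|F_i|=\kappa_i/\eps-\kappa_i+|J_i|$, so $|J_i|\le\eps|F_i|$.

First flip all of $J=\bigcup_iJ_i$. The resulting vector $x'$ satisfies $\delta(x')\ge\opt-\sum_{v\in J}d_v$. Then, independently for each $i$, flip a uniformly random subset of $F_i$ of size $|J_i|$. The resulting vector $x''$ is feasible and respects the frozen vertices.

Let $q_v\le\eps$ be the probability that $v$ is flipped in the second step. No degree in $F_i$ is smaller than a degree in $J_i$, so $\sum_vq_vd_v\ge\sum_{v\in J}d_v$. Two distinct vertices $u,v$ are both flipped with probability at most $q_uq_v\le\eps(q_u+q_v)/2$. Hence an edge $uv$ that is not cut by $x'$ is cut by $x''$ with probability at least $(1-\eps)(q_u+q_v)$. An edge that is cut by $x'$ stays cut with probability at least $1-(q_u+q_v)\ge(1-4\eps)+(q_u+q_v)$. Summing over the edges,
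\[
\EE\,\delta(x'')\ge(1-4\eps)\,\delta(x')+(1-\eps)\sum_vq_vd_v\ge(1-4\eps)\opt .
\]

For the last claim, set $z_v=t_i/n_i$ on each part of the kernel. Every edge has an endpoint in a dense part, where $|z_v|\le1-2\eps$. So $(1-z_uz_v)/2\ge\eps$ on every edge, and Lemma~\ref{lem:pipage} applies.
\end{proof}

\section{Logarithmic Number of Constraints}
In this section we prove Theorem~\ref{thm:log}. Put $\eta=\eps^6$. An SDP solution for the kernel is \emph{uncorrelated} if, for every dense part $V_i$, the matrix $C^{(i)}=(C_{uv})_{u,v\in V_i}$ has largest eigenvalue at most $\eta n_i$.

\subsection{Algorithm}
\textbf{Input:} An instance of Constrained Max-Cut and a parameter $\eps$.\\
\textbf{Output:} A feasible set.
\begin{enumerate}
\item \textbf{(Kernel)} Pass to the kernel, and scale its total edge weight to $1$.
\item \textbf{(Branching)} Use Lemma~\ref{lem:search} to find an uncorrelated solution of~\eqref{eq:sdp} with value at least $\topt-\eps^2$.
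\item \textbf{(Rounding)} Compute $\hat x$ by threshold rounding.
\item \textbf{(Repair)} Repair $\hat x$ in every part, and return the corresponding solution of the original instance.
\end{enumerate}

\subsection{Analysis}
\begin{proof}[Proof of Theorem~\ref{thm:log}]
By~\eqref{eq:rt}, $\EE\,\delta(\hat x)\ge\acc(\topt-\eps^2)$. The two singleton parts are always rounded correctly. In a dense part, the repair flips $\frac12|\sum_{v\in V_i}\hat x_v-t_i|$ vertices. By Lemma~\ref{lem:variance}, this number has expectation at most $\frac12\sqrt\eta\,n_i$. The flipped vertices are chosen uniformly from a side with at least $\eps n_i$ vertices. So each vertex is flipped with probability at most $\sqrt\eta/(2\eps)=\eps^2/2$, and the repair costs at most $\eps^2$ in expectation.

Since $\topt\ge\eps$, the expected value on the kernel is at least $(\acc-2\eps)\topt$. Theorem~\ref{thm:kernel} now gives the ratio $\acc-6\eps$, and we rescale $\eps$. The running time is $2^{O(c/\eps^{12})}\poly(n)$. By the inequality $ab\le a^2+b^2$, this is at most $2^{O(c/\eps^{12})}+\poly(n)$.
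\end{proof}

\begin{lemma}\label{lem:search}
An uncorrelated SDP solution of value at least $\topt-\eps^2$ can be found in time $2^{O(c/\eta^2)}\poly(n)$.
\end{lemma}
\begin{proof}
For a Gram matrix $X$, let $\phi(X)$ be the vector that lists the numbers $b_v/\sqrt{n_i}$ and $X_{uv}/n_i$, for all dense parts $V_i$ and all $u,v\in V_i$. The map $\phi$ is linear, and $\|\phi(X)\|^2\le2c$.

For each multiple $\tau$ of $\eps^2$ in $[0,1]$, run the following recursion, starting from the convex set $K$ of SDP solutions of value at least $\tau$. If $K$ is empty, stop. Otherwise, find $X\in K$ minimizing $\|\phi(X)\|^2$, which is again an SDP. If $X$ is uncorrelated, record it and stop. If not, take a dense part $V_i$ and a unit vector $a\in\mathbb R^{V_i}$ with $a^\top C^{(i)}a>\eta n_i$. Define the linear functions
\[
\ell(X')=\frac1{\sqrt{n_i}}\sum_{v\in V_i}a_vX'_{0v},\qquad q(X')=\frac1{n_i}\sum_{u,v\in V_i}a_ua_vX'_{uv},
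\]
so that $q(X)-\ell(X)^2>\eta$. Recurse on the intersections of $K$ with each of the three halfspaces
\[
q(X')\le q(X)-\eta/3,\qquad \ell(X')\ge\ell(X)+\eta/3,\qquad \ell(X')\le\ell(X)-\eta/3 .
\]
At the end, return the recorded solution of largest value.

\emph{Running time.} Let $X'$ be the minimizer at a child of the node with minimizer $X$. Both $\ell$ and $q$ are inner products of $\phi$ with unit vectors, so $\|\phi(X')-\phi(X)\|\ge\eta/3$. Since $X'\in K$ and $\phi(X)$ is the point of least norm in the convex set $\phi(K)$,
\[
\|\phi(X')\|^2\ge\|\phi(X)\|^2+\|\phi(X')-\phi(X)\|^2\ge\|\phi(X)\|^2+\eta^2/9 .
\]
Thus the ternary recursion has depth at most $18c/\eta^2+1$.

\emph{Correctness.} Consider $\tau\in[\topt-\eps^2,\topt]$, and let $X^*$ be the rank-one Gram matrix of an optimal cut. It belongs to the initial set $K$. At every branching we have $q(X^*)=\ell(X^*)^2$ and $|\ell(X)|,|\ell(X^*)|\le1$. If $X^*$ were in none of the three halfspaces, we would get
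\[
q(X)-\ell(X)^2<\eta/3+\ell(X^*)^2-\ell(X)^2\le\eta,
\]
a contradiction. So some branch keeps $X^*$ throughout. Its set $K$ is never empty, and it must end by recording a solution.
\end{proof}

\begin{lemma}\label{lem:variance}
For an uncorrelated solution and a dense part $V_i$, the sum $\sum_{v\in V_i}\hat x_v$ has mean $t_i$ and variance at most $\eta n_i^2$.
\end{lemma}
\begin{proof}
The mean is $\sum_v b_v=t_i$. For the variance, ignore the vertices with $\sigma_v=0$. Expand $\hat x_v=b_v+\sigma_v\sum_{j\ge1}a_{vj}h_j(g_v)$ in the orthonormal Hermite polynomials $h_j$. Since $\Var(\hat x_v)=\sigma_v^2$, we have $\sum_ja_{vj}^2=1$. Also,
\[
\Var\Big(\sum_{v\in V_i}\hat x_v\Big)=\sum_{j\ge1}\ \sum_{u,v\in V_i}a_{uj}a_{vj}\,C_{uv}\,\rho_{uv}^{\,j-1}.
\]
The matrix $(\rho_{uv}^{\,j-1})$ is positive semidefinite with unit diagonal, and $C^{(i)}\preceq\eta n_iI$. By the Schur product theorem, $(C_{uv}\rho_{uv}^{\,j-1})\preceq\eta n_iI$. So the variance is at most $\eta n_i\sum_{v,j}a_{vj}^2\le\eta n_i^2$.
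\end{proof}

\section{Arbitrary Number of Constraints}
We first express instances with small parts as a CSP. For an integer $M\ge1$, let
\[
\Sigma_M=\prod_{1\le m\le M}\ \prod_{0\le k\le m}\binom{[m]}{k}.
\]
A letter $a\in\Sigma_M$ selects one $k$-subset $a_{m,k}\subseteq[m]$ for each \emph{type} $(m,k)$. For a \emph{position} $\tau=(m,k,j)$ with $j\in[m]$, put $\chi_\tau(a)=1$ if $j\in a_{m,k}$, and $\chi_\tau(a)=-1$ otherwise. The CSP $\Lambda_M$ consists of all binary predicates $\chi_\tau(a)\ne\chi_{\tau'}(a')$ and all unary predicates $\chi_\tau(a)\ne\chi_{\tau'}(a)$. Define
\begin{equation}\label{eq:alpha}
\alpha^*=\inf_{M\ge1}\alpha(\Lambda_M).
\end{equation}

\begin{lemma}\label{lem:csp}
There are polynomial-time reductions in both directions, preserving the values of solutions, between $\Lambda_M$ and Constrained Max-Cut with parts of size at most $M$.
\end{lemma}
\begin{proof}
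Given an instance of $\Lambda_M$, create a vertex $(i,\tau)$ for each variable $i$ and position $\tau$. For each $i$ and each type $(m,k)$, the $m$ vertices $(i,(m,k,j))$ form a part with budget $k$. Feasible sets correspond bijectively to assignments, and each constraint says that one edge is cut. Loops are never cut and can be discarded.

Conversely, create a variable for each part $V_i$, and identify $V_i$ with the positions of type $(n_i,k_i)$. Each edge becomes a constraint. The other coordinates of the letters are not used.
\end{proof}

\subsection{Approximation Algorithm}
\textbf{Input:} An instance of Constrained Max-Cut and a parameter $\eps$. Put $m=\eps^{-4}$.\\
\textbf{Output:} A feasible set.
\begin{enumerate}
\item \textbf{(Kernel)} Pass to the kernel.
\item \textbf{(Splitting)} Partition each part $V_i$ with $n_i\ge2m$ uniformly at random into blocks $B_1,\dots,B_r$. All blocks have size $m$, except that $m\le|B_r|<2m$. With $p=k_i/n_i$ and $N_j=|B_1|+\dots+|B_j|$, give $B_j$ the budget $\lceil pN_j\rceil-\lceil pN_{j-1}\rceil$.
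\item \textbf{(CSP)} All parts now have size less than $2m$. Apply Lemma~\ref{lem:csp} and the algorithm of Theorem~\ref{thm:rag} for $\Lambda_{2m}$. Return the corresponding solution of the original instance.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
The budgets of the blocks of $V_i$ add up to $k_i$, so the output is feasible. By Theorem~\ref{thm:kernel}, Lemma~\ref{lem:split}, and Theorem~\ref{thm:rag}, its expected value is at least
\[
(\alpha(\Lambda_{2m})-\eps)(1-2\eps)(1-4\eps)\opt\ge(\alpha^*-7\eps)\opt .
\]
Rescaling $\eps$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:split}
The expected optimum after splitting is at least $(1-2\eps)\topt$.
\end{lemma}
\begin{proof}
Let $S^*$ be optimal for the kernel, and repair it in every block. Consider a block $B$ of a part $V_i$ that was split. The count $|S^*\cap B|$ is hypergeometric, with mean $p|B|$ and variance at most $|B|/4$. The budget of $B$ is within $1$ of $p|B|$. So the expected number of flips in $B$ is at most
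\[
1+\tfrac12\sqrt{|B|}\le\sqrt{|B|}\le\eps^2|B|,
\]
and the expected number of flips in $V_i$ is at most $\eps^2n_i$.

The distribution of the flipped set is invariant under permutations of $V_i$ that preserve $S^*$. Hence all vertices of $V_i\cap S^*$ have the same probability of being flipped, and so do all vertices of $V_i\setminus S^*$. Both sets have at least $\eps n_i$ elements, because $V_i$ is dense. So every vertex is flipped with probability at most $\eps$. Every edge cut by $S^*$ therefore stays cut with probability at least $1-2\eps$.
\end{proof}

\subsection{Hardness Results}
\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
Choose $M$ with $\alpha(\Lambda_M)\le\alpha^*+\eps/2$. By Theorem~\ref{thm:rag}, approximating $\Lambda_M$ within $\alpha^*+\eps$ is NP-hard under the UGC. Lemma~\ref{lem:csp} transfers this to instances with parts of size at most $M$.
\end{proof}

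\begin{proof}[Proof of Theorem~\ref{thm:bounds}, upper bound]
Heilman~\cite{Hei26} proves that, under the UGC, it is NP-hard to approximate Max-3-Cut within $\alpha_3+\eps$ for any $\eps>0$. Here $\alpha_3=0.836008\ldots$ is the ratio of the Frieze--Jerrum algorithm~\cite{FJ97}.

Given an instance of Max-3-Cut, replace each vertex $u$ by a part $\{u\}\times[3]$ with budget $1$. Replace each edge $uv$ by the three edges $\{(u,j),(v,j)\}$, $j\in[3]$, of the same weight. Feasible sets are exactly the $3$-colorings. Two of the three edges are cut if $u$ and $v$ have different colors, and none is cut otherwise. So Theorem~\ref{thm:main} gives an $(\alpha^*-\eps)$-approximation for Max-3-Cut, which forces $\alpha^*\le\alpha_3$.
\end{proof}

\begin{cor}\label{cor:polylog}
Assume the UGC and the randomized Exponential Time Hypothesis. For every $\eps>0$, there is a constant $L$ such that no polynomial-time algorithm achieves the ratio $\alpha^*+\eps$ on instances with $c\le\log^Ln$.
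\end{cor}
\begin{proof}
The reduction behind Theorem~\ref{thm:main} maps a 3SAT formula of size $N$ to an instance of size less than $N^a$, for some constant $a$. Add one part with budget $0$ that consists of $2^{\lceil\sqrt N\rceil}$ isolated vertices. Now $c\le\log^{2a}n$, and a polynomial-time algorithm would decide 3SAT in time $2^{O(\sqrt N)}$.
\end{proof}

\begin{remark}
The kernel and the splitting preserve the condition $k_i\le n_i/2$ imposed in~\cite{MPV25}. (The block size $m$ is even, and the budget of the last block is rounded down.) So Theorem~\ref{thm:main} also holds for that version of the problem, with $\Sigma_M$ restricted to types that satisfy the condition. The resulting constant obeys both bounds of Theorem~\ref{thm:bounds}, by the same proofs.
\end{remark}

\subsection{An Explicit Rounding}
We now round~\eqref{eq:sdp} directly; no kernel is needed. Put $\beta_v=1-|b_v|$, and call $v$ \emph{active} if $\beta_v>0$. For active $v$, let $r_v=\operatorname{artanh}b_v$, so that $1\pm b_v=\sigma_ve^{\pm r_v}$ and $\beta_v=\sigma_ve^{-|r_v|}$. The first inequality in~\eqref{eq:tri} says that $-C_{uv}$ is at most both $(1-b_u)(1-b_v)$ and $(1+b_u)(1+b_v)$. For active $u,v$, this means
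\begin{equation}\label{eq:rho}
\rho_{uv}\ge-e^{-|r_u+r_v|}.
\end{equation}

\noindent\textbf{Input:} A solution of~\eqref{eq:sdp}.\\
\textbf{Output:} A feasible set.
\begin{enumerate}
\item \textbf{(Perturbation)} For each active $v$, let $f_v=2\Phi(2g_v)-1$, and initialize $\zeta_v=f_v$.
\item \textbf{(Balancing)} In each part, order the active vertices by increasing $\omega_v=\sum_uw_{uv}\beta_u$, breaking ties in a fixed way. If $\sum_v\beta_v\zeta_v>0$ in the part, lower the values $\zeta_v$ toward $-1$, one vertex at a time in this order, until the sum is $0$. If the sum is negative, raise them toward $1$ in the same way.
\item \textbf{(Pipage)} Let $z_v=b_v+\beta_v\zeta_v$ for active $v$, and $z_v=b_v$ otherwise. Apply Lemma~\ref{lem:pipage} to $z$.
\end{enumerate}

Given $g_v$, the number $f_v$ is the expected sign of $2g_v$ plus an independent standard Gaussian. Sheppard's formula therefore gives, for all active $u$ and $v$ (possibly equal),
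\begin{equation}\label{eq:line}
\EE f_uf_v=\frac2\pi\arcsin\Big(\frac45\rho_{uv}\Big)\le\gamma+\lambda\rho_{uv},\qquad\text{where }\gamma=0.0224,\ \ \lambda=0.568 .
\end{equation}
The inequality is checked in Appendix~\ref{sec:omitted}. We will charge the balancing step to the vertices, at the rate
\[
\psi_v=\frac\lambda4+\frac\gamma\lambda+\Big(|r_v|-\frac2{15}\Big)^2 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:bounds}, lower bound]
The vector $z$ lies in $[-1,1]^V$ and has the correct sum in each part. Negating $\bg$ negates $\zeta$, so $\EE\zeta_v=0$. Hence $\EE z_uz_v=b_ub_v+\beta_u\beta_v\EE\zeta_u\zeta_v$. Here and below, terms that contain a factor $\beta_v=0$ are read as zero.

Fix a part with active set $A$, and let $U$ be a final segment of its order. The balancing step changes $U$ only after it has moved all of $A\setminus U$ to $-1$, or all of it to $1$. Therefore
\[
\sum_{v\in U}\beta_v|\zeta_v-f_v|\le\Big(\Big|\sum_{v\in U}\beta_vf_v\Big|-\sum_{v\in A\setminus U}\beta_v\Big)^+ .
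\]
By Lemma~\ref{lem:subset}, the expectation of the right side is at most $\sum_{v\in U}\beta_v\psi_v$. Apply this to $U=\{v\in A:\omega_v>s\}$, integrate over $s\ge0$, and sum over the parts. We get
\[
\sum_v\omega_v\beta_v\,\EE|\zeta_v-f_v|\le\sum_v\omega_v\beta_v\psi_v .
\]
Since $\zeta_u\zeta_v\le f_uf_v+|\zeta_u-f_u|+|\zeta_v-f_v|$, this inequality, \eqref{eq:line}, and Lemma~\ref{lem:edge} yield
\[
\sum_{uv\in E}w_{uv}\EE z_uz_v\le\sum_{uv\in E}w_{uv}\Big(b_ub_v+\beta_u\beta_v(\gamma+\lambda\rho_{uv}+\psi_u+\psi_v)\Big)\le\sum_{uv\in E}w_{uv}\Big(\frac37+\frac47X_{uv}\Big).
\]
Thus $\EE\,\delta(z)$ is at least $4/7$ times the value of~\eqref{eq:sdp}.

It remains to bound $\alpha(\Lambda_M)$. Take a basic SDP solution for an instance of $\Lambda_M$ in which every variable occurs, and set $\bx_{(i,\tau)}=\sum_a\chi_\tau(a)\mathbf u_{i,a}$. Within any one constraint, the inner products of these vectors and $\bx_0$ are moments of a distribution over feasible assignments. So the vectors satisfy~\eqref{eq:sum} and~\eqref{eq:tri} for the instance built in Lemma~\ref{lem:csp}, with the same objective value. Hence $\alpha(\Lambda_M)\ge4/7$ for every $M$.
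\end{proof}

\begin{lemma}\label{lem:subset}
Let $A$ be the active set of a part, and let $U\subseteq A$. Put $D=\sum_{v\in U}\beta_vf_v$ and $h=\sum_{v\in A\setminus U}\beta_v$. Then $\EE(|D|-h)^+\le\sum_{v\in U}\beta_v\psi_v$.
\end{lemma}
\begin{proof}
Assume $U\neq\emptyset$, and let $B=\sum_{v\in U}\beta_v$. Set $\theta_v=e^{-|r_v|}$ on $U$ and $\theta_v=0$ on $A\setminus U$. By~\eqref{eq:line},
\[
\EE D^2\le\gamma B^2+\lambda\sum_{u,v\in A}\theta_u\theta_vC_{uv}=\gamma B^2+\lambda\sum_{\{u,v\}\subseteq A}(\theta_u-\theta_v)^2(-C_{uv}).
\]
The equality holds because $\sum_{u\in A}C_{uv}=0$ for every $v$. By~\eqref{eq:rho},
\[
-C_{uv}\le\sigma_u\sigma_ve^{-\left||r_u|-|r_v|\right|}=\beta_u\beta_v\,e^{2\min\{|r_u|,|r_v|\}}.
\]
So a pair with exactly one vertex in $U$ contributes at most $\beta_u\beta_v$ to the last sum, and these pairs contribute at most $Bh$ in total. A pair inside $U$ contributes at most
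\[
\beta_u\beta_v\big(1-e^{-\left||r_u|-|r_v|\right|}\big)^2\le\beta_u\beta_v(|r_u|-|r_v|)^2 .
\]
These bounds add up to $B^2$ times the variance of $|r_v|$ under the weights $\beta_v/B$. That is at most $B\sum_{v\in U}\beta_v(|r_v|-\frac2{15})^2$. Altogether,
\[
\EE D^2\le\lambda B(h+Q),\qquad\text{where }Q=\sum_{v\in U}\beta_v\psi_v-\frac{\lambda B}4\ge0 .
\]
Let $H=\max\{h,\lambda B/4\}$. From $(|D|-H)^+\le D^2/(4H)$ we obtain
\[
\EE(|D|-h)^+\le\frac{\lambda B}{4H}(h+Q)+H-h\le\frac{\lambda B}4+Q,
\]
where the last step is immediate for each of the two possible values of $H$.
\end{proof}

\begin{lemma}\label{lem:edge}
If the pair $u,v$ satisfies~\eqref{eq:tri}, then $b_ub_v+\beta_u\beta_v(\gamma+\lambda\rho_{uv}+\psi_u+\psi_v)\le\frac37+\frac47X_{uv}$.
\end{lemma}
The proof is elementary calculus and appears in Appendix~\ref{sec:omitted}.

\section{Matroid Constraints}
We use the UGC in the following standard form~\cite{Kho02,KKMO07}. An instance is a bipartite graph on $A\uplus B$, regular on the side $A$, with a permutation $\pi_{ab}$ of $[R]$ on each edge. A labeling $L$ satisfies the edge $ab$ if $\pi_{ab}(L(b))=L(a)$. For every $\xi>0$ there is an $R$ for which it is NP-hard to distinguish two cases: some labeling satisfies a $1-\xi$ fraction of the edges, or no labeling satisfies more than a $\xi$ fraction.

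We use Fourier notation on $\{\pm1\}^R$ as in~\cite{OD14}. Let $\rho=1-\eps$, let $T_\rho$ be the noise operator, and let $D_l$ be the discrete derivative in coordinate $l$. Define the noisy influences
\[
\Inf_l(g)=\sum_{I\ni l}\rho^{|I|}\,\hat g(I)^2 .
\]
If $|g|\le1$, then $\sum_l\Inf_l(g)\le\max_j j\rho^j\le1/\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:matroid}]
The vertices are the triples $(b,x,j)\in B\times\{\pm1\}^R\times\{1,2\}$. We also create a \emph{slot} $(b,x)$ for each $b\in B$ and $x\in\{\pm1\}^R$. This slot accepts the vertices $(b,y,j)$ for which $y$ is within Hamming distance $1$ of $x$. A set of vertices is independent if it can be matched into the slots. This is a transversal matroid. All slots can be filled, so its bases are the sets that can be perfectly matched with the slots.

To sample an edge, choose a uniform $a\in A$, two independent uniform neighbors $b,b'$ of $a$, a $\rho$-correlated pair $x,y\in\{\pm1\}^R$, and independent uniform $j,j'\in\{1,2\}$. Output the pair
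\[
(b,\ x\circ\pi_{ab},\ j),\qquad(b',\ -y\circ\pi_{ab'},\ j'),
\]
where $(x\circ\pi)_l=x_{\pi(l)}$. The weight of an edge is its probability. Loops are discarded.

\emph{Completeness.} Let $L$ satisfy a $1-\xi$ fraction of the edges, and take $S=\{(b,x,j):x_{L(b)}=1\}$. If $x_{L(b)}=1$, match the slot $(b,x)$ to $(b,x,1)$. Otherwise, match it to $(b,x',2)$, where $x'$ is $x$ with coordinate $L(b)$ negated. This shows that $S$ is a base. The sampled edge is cut whenever $ab$ and $ab'$ are satisfied and $x_{L(a)}=y_{L(a)}$. So $\delta(S)\ge1-2\xi-\eps/2$, which is at least $1-\eps$ for $\xi\le\eps/4$.

\emph{Soundness.} Let $S$ be a base with $\delta(S)\ge1/2+\eps$. Define functions with values in $[-1,1]$ by
\[
f_b(x)=\big|S\cap\{(b,x,1),(b,x,2)\}\big|-1,\qquad g_a(x)=\EE_{b\sim a}\,f_b(x\circ\pi_{ab}).
\]
Suppose that the slot $(b,x)$ is matched to a vertex of $S$ with middle coordinate $\mu(x)$. For every real function $\varphi$ on the cube,
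\begin{equation}\label{eq:transport}
\langle f_b,\varphi\rangle=\EE_x\big[\varphi(\mu(x))-\varphi(x)\big]\le2\,\EE_x\max_l|D_l\varphi(x)| .
\end{equation}
The right side is unchanged when the coordinates of $\varphi$ are permuted. So the same upper bound holds for $\langle g_a,\varphi\rangle$. Next,
\[
\delta(S)=\tfrac12-\tfrac12\EE_a\langle g_a,T_{-\rho}g_a\rangle\le\tfrac12+\tfrac12\EE_a\langle g_a,T_\rho g_a\rangle .
\]
Hence $\langle g_a,T_\rho g_a\rangle\ge\eps$ for at least an $\eps$ fraction of the vertices $a$.

For each such $a$, Lemma~\ref{lem:influence} gives a label $L(a)$ with $\Inf_{L(a)}(g_a)\ge\tau$. Noisy influences are convex and at most $1$. Therefore, at least a $\tau/2$ fraction of the neighbors $b$ of $a$ have $\Inf_l(f_b)\ge\tau/2$ for $l=\pi_{ab}^{-1}(L(a))$. Each $f_b$ has at most $2/(\eps\tau)$ coordinates with noisy influence at least $\tau/2$. Let $L(b)$ be a random one of them, and choose all remaining labels arbitrarily. In expectation, this satisfies at least an $\eps^2\tau^2/4$ fraction of the edges. Choosing $\xi<\eps^2\tau^2/4$ completes the proof.
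\end{proof}

\begin{lemma}\label{lem:influence}
There is $\tau=\tau(\eps)>0$, independent of $R$, with the following property. Let $g:\{\pm1\}^R\to[-1,1]$ satisfy $\langle g,\varphi\rangle\le2\,\EE\max_l|D_l\varphi|$ for every $\varphi$, as in~\eqref{eq:transport}. If $\langle g,T_\rho g\rangle\ge\eps$, then $\max_l\Inf_l(g)\ge\tau$.
\end{lemma}
\begin{proof}
Take $\varphi=T_\rho g$ and $q=1+1/\rho>2$. The hypercontractive inequality~\cite[Chapter~9]{OD14} states that $\|T_{\sqrt\rho}h\|_q\le\|h\|_2$ for every $h$. Since $D_l\varphi=\rho\,T_\rho D_lg$, it gives
\[
\|D_l\varphi\|_q^2\le\rho^2\|T_{\sqrt\rho}D_lg\|_2^2\le\Inf_l(g).
\]
Consequently,
\[
\eps\le2\,\EE\max_l|D_l\varphi|\le2\Big(\sum_l\Inf_l(g)^{q/2}\Big)^{1/q}\le2\Big(\frac1\eps\max_l\Inf_l(g)^{q/2-1}\Big)^{1/q}.
\]
As $q>2$, this bounds $\max_l\Inf_l(g)$ from below in terms of $\eps$ alone.
\end{proof}

\appendix
\section{Omitted Proofs}\label{sec:omitted}

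\begin{proof}[Proof of the inequality in~\eqref{eq:line}]
Let $G(\rho)=\frac2\pi\arcsin(\frac45\rho)-\lambda\rho$. On $[0,1]$, the function $G$ is convex, with $G(0)=0$ and $G(1)=0.02233\ldots$. On $[-1,0]$, it is concave. Its maximum there is attained where $\sqrt{1-\frac{16}{25}\rho^2}=8/(5\pi\lambda)$, that is, at $\rho=-0.5534\ldots$, and equals $0.02235\ldots$. Hence $G\le0.0224$ on $[-1,1]$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:edge}]
If $u$ or $v$ is inactive, then $X_{uv}=b_ub_v$, and the claim reduces to $b_ub_v\le1$. Otherwise, put $p=|r_u|+|r_v|$ and $q=\big||r_u|-|r_v|\big|$, so that $0\le q\le p$. We have
\[
\beta_u\beta_v=\sigma_u\sigma_ve^{-p},\qquad 1-b_ub_v=\sigma_u\sigma_v\cosh(r_u-r_v),\qquad X_{uv}=b_ub_v+\sigma_u\sigma_v\rho_{uv}.
\]
After subtracting $b_ub_v$ and dividing by $\beta_u\beta_v$, the claim becomes
\[
\gamma+\psi_u+\psi_v\le\tfrac37e^p\cosh(r_u-r_v)+\big(\tfrac47e^p-\lambda\big)\rho_{uv}.
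\]
Since $\lambda<4/7$, it suffices by~\eqref{eq:rho} to treat $\rho_{uv}=-e^{-|r_u+r_v|}$. The left side equals
\[
\Big(\gamma+\frac\lambda2+\frac{2\gamma}\lambda+\frac8{225}\Big)-\frac4{15}p+\frac{p^2}2+\frac{q^2}2 ,
\]
and the constant in parentheses is less than $0.421<\lambda-\frac17$. So it is enough to prove
\begin{equation}\label{eq:goal}
\tfrac37e^p\cosh(r_u-r_v)-\big(\tfrac47e^p-\lambda\big)e^{-|r_u+r_v|}-\frac{q^2}2\ \ge\ \lambda-\frac17-\frac4{15}p+\frac{p^2}2 .
\end{equation}

\emph{Case 1: $r_ur_v\ge0$.} Here $|r_u-r_v|=q$ and $|r_u+r_v|=p$. Let $F(p)=\frac37e^p+\frac47e^{-p}$. Using $\cosh q\ge1+q^2/2$ and $\lambda e^{-p}\ge\frac47e^{-p}+\lambda-\frac47$, the left side of~\eqref{eq:goal} is at least
\[
F(p)+\lambda-\tfrac87+\big(\tfrac3{14}e^p-\tfrac12\big)q^2 .
\]
The last term is at least $-\big(\frac27-\frac3{14}p\big)^+p^2\ge-\frac2{21}p$. Next, $F''=F$ is at least $2\sqrt{12}/7>0.98$ everywhere, and is at least $1$ for $p\ge\ln\frac43$. Since $F'(0)=-\frac17$, we get
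\[
F'(p)\ge p-\tfrac17-0.02\ln\tfrac43\ge p-\tfrac6{35},\qquad\text{and so}\qquad F(p)\ge1-\tfrac6{35}p+\tfrac12p^2 .
\]
As $\frac6{35}+\frac2{21}=\frac4{15}$, inequality~\eqref{eq:goal} follows.

\emph{Case 2: $r_ur_v<0$.} Here $|r_u-r_v|=p$ and $|r_u+r_v|=q$. For fixed $p$, the left side of~\eqref{eq:goal} is concave in $q\in[0,p]$, so we only need to check the endpoints. At $q=p$, it agrees with the expression in Case~1. At $q=0$, it equals $\frac3{14}(e^{2p}+1)-\frac47e^p+\lambda$. All Taylor coefficients of this function beyond the linear one are positive, so it is at least
\[
\lambda-\frac17-\frac p7+\frac{p^2}7+\frac{4p^3}{21}+\frac{5p^4}{42}.
\]
This exceeds the right side of~\eqref{eq:goal} by $\frac p{420}\,(52-150p+80p^2+50p^3)$. On $p\ge0$, the cubic is minimized at $p=3/5$, where it equals $8/5>0$.
\end{proof}

\end{document}
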